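\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
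\newcommand{\wnorm}[1]{\norm{#1}_{A}}

\begin{document}

\title{A short recursion exposing Haar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A99; Secondary: 22D40, 37A46, 43A25.}
\keywords{Ergodic optimization, maximizing measure, Haar measure, doubling map, trigonometric polynomial}

\begin{abstract}
We give a short proof of the theorem of Huang, Jenkinson, Li, and Zhao that, for an ergodic endomorphism of a compact metrizable abelian group, Haar measure is the unique maximizing measure of an explicit uniform limit of trigonometric polynomials with rational coefficients. Each step of our recursion takes a Birkhoff average, applies the polynomial $t-(1-(1-t)^d)/d$, and adds a small sum of squares. The parameters have closed forms that do not depend on the system, and the verification rests on one induction with three inequalities. We also obtain a larger exposure gap, and recover the Fourier series forms of the theorem for the circle, the torus, and the full shift.
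\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximizing measures and explicit exposure}

Let $T$ be a continuous self-map of a compact metric space $X$. A continuous function $f\colon X\to\R$ \emph{exposes} an invariant probability measure $\mu$ if $\int\! f\,\mathrm d\nu<\int\! f\,\mathrm d\mu$ for every other invariant probability measure $\nu$. In the language of ergodic optimization \cite{Boc18,Je19}, $\mu$ is then the unique \emph{maximizing measure} of $f$. Jenkinson \cite{Je06b} proved, nonconstructively, that every ergodic measure has an exposing function. In \cite[Problem~3.9]{Je06a} he asked for an explicit one when $T$ is the doubling map and $\mu$ is Lebesgue measure. The Ma\~n\'e lemma (see e.g.~\cite{Bou01,CLT01}) shows that no H\"older function will do.

The problem was solved by Huang, Jenkinson, Li, and Zhao \cite{HJLZ26}. Their main theorem \cite[Theorem~D]{HJLZ26} applies to every ergodic endomorphism of a compact metrizable abelian group. It exposes Haar measure by a uniform limit of trigonometric polynomials with rational coefficients, generated by a recursion whose parameters depend only on the step index. From it they derive uniformly convergent Fourier series in three classical settings \cite[Theorems~A--C]{HJLZ26}. They also prove two obstructions to the regularity of exposing functions, which are independent of the construction and are not treated here.

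More recently, Hedges \cite[Theorem~5.1]{He26} showed, for amenable group actions satisfying effectivity hypotheses, that an exposing function can be computed from any prescribed ergodic measure, with a gap that is linear in a weak$^*$ metric. There existence comes from Edwards' interpolation theorem for Choquet simplices, and the approximants are found by searching. That method therefore does not give a recursion with parameters fixed in advance.

In this article we prove \cite[Theorem~D]{HJLZ26}, in its full generality, by means of a different and much shorter recursion. The proof assumes only the basic properties of characters.

\subsection{Setting and main results}\label{ss:results}

We fix a nontrivial compact metrizable abelian group $G$ and a continuous endomorphism $T\colon G\to G$. The set of $T$-invariant Borel probability measures is denoted by $\cM(G,T)$, and normalised Haar measure $m_G$ is assumed to be an ergodic element of it. We write $\N\coloneqq\{1,2,\ldots\}$, $\N_0\coloneqq\N\cup\{0\}$, and $\T\coloneqq\R/\Z$, and abbreviate $\int\! f\,\mathrm d\nu$ to $\nu(f)$.

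We begin with the concrete cases, which are \cite[Theorems~A--C]{HJLZ26}.

\begin{thmx}[Fourier exposure in three classical settings]\label{thm:classical}
In each of the following settings, $m_G$ is exposed by a function $\widetilde F\in C(G,\R)$ of the stated form. The convergence is uniform, the coefficients $c_k$ are rational, and an algorithm returns the exact value of each $c_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\smallskip
\item $G=\T$, $T(x)=qx$ for an integer $q$ with $\abs q\ge2$, and $\widetilde F(x)=\sum_{k=1}^{+\infty}c_k\cos(2\pi kx)$.
\smallskip
\item $G=\T^\ell$, $T(x)=Lx$ for a nonsingular integer matrix $L$ such that $m_G$ is ergodic, and
\[
\widetilde F(x)=\lim_{R\to+\infty}\sum_{k\in\Z^\ell,\ 0<\norm k_\infty\le R}c_k\exp(2\pi\I\langle k,x\rangle).
\]
\item $G=(\Z/2\Z)^{\N_0}$, $T$ is the shift, and $\widetilde F=\sum_{k=1}^{+\infty}c_kw_k$. Here $w_k(x)\coloneqq(-1)^{\sum_jk_jx_j}$ is the Walsh function attached to the binary expansion $k=\sum_jk_j2^j$.
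\end{enumerate}
\end{thmx}

These follow from the general construction, which we now describe in full. The nontrivial characters of $G$ form a countably infinite set (see Section~\ref{s:separation}); fix an enumeration $\gamma_1,\gamma_2,\ldots$ of it without repetition. For integers $M\ge1$ and $d\ge2$, and for $n\in\N_0$, set
\begin{equation}\label{eq:parameters}
B_Mf\coloneqq\frac1M\sum_{j=0}^{M-1}f\circ T^j,
\qquad
\phi_d(t)\coloneqq t-\frac{1-(1-t)^d}{d},
\qquad
M_n\coloneqq16^{2^{n(n+1)}}.
\end{equation}
Starting from $H_0\coloneqq0$ and $F_0\coloneqq0$, define for $n\in\N$
\begin{equation}\label{eq:recursion}
\begin{aligned}
P_n&\coloneqq B_{M_n}H_{n-1},
&\qquad V_n&\coloneqq\sum_{r=1}^{n}2^{-r}\abs{B_{M_n}\gamma_r}^2,\\
H_n&\coloneqq\phi_{4^n}(P_n)+2^{-n}V_n,
&\qquad F_n&\coloneqq F_{n-1}+P_n-H_n.
\end{aligned}
\end{equation}
As in \cite{HJLZ26}, we measure the distance of $\nu\in\cM(G,T)$ from $m_G$ by
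\[
D(\nu)\coloneqq\sum_{r=1}^{+\infty}2^{-r}\abs{\nu(\gamma_r)}^2\in[0,1].
\]
The following is our main result. Since the parameters in \eqref{eq:recursion} depend on $n$ alone, it contains \cite[Theorem~D]{HJLZ26}.

\begin{thmx}[Trigonometric exposure of Haar measure]\label{thm:main}
The functions $F_n$ of \eqref{eq:recursion} are real-valued trigonometric polynomials with rational Fourier coefficients. They converge uniformly to a function $F\in C(G,\R)$, with $\norm{F-F_n}_\infty\le2^{-n}$, and
\[
\int\!F\,\mathrm dm_G=0,
\qquad
\int\!F\,\mathrm d\nu\le-\frac{D(\nu)^2}{6}<0
\quad\text{for all }\nu\in\cM(G,T)\smallsetminus\{m_G\}.
\]
In particular, $F$ exposes $m_G$.
\end{thmx}

If $n\in\N$ is least with $2^{-n}\le D(\nu)$, then the gap in Theorem~\ref{thm:main} is at least $4^{-n}/6$. The corresponding bound in \cite[Proposition~4.4]{HJLZ26} is $2^{-(n+1)(n+6)/2}$.

\begin{rem}\label{rem:effective}
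Call the enumeration \emph{effective} if the characters are coded by finite data in such a way that the map $r\mapsto\gamma_r$, products, inverses, composition with $T$, and equality of characters are all computable. In that case \eqref{eq:recursion} yields the whole Fourier expansion of $F_n$ by finitely many exact operations on characters and rational numbers.
\end{rem}

\subsection{Proof strategy}

If a nonnegative function has small Haar mean, then $m_G$ nearly minimizes its integral. We therefore look for nonnegative functions $H_n$ such that $m_G(H_n)\to0$, while $\nu(H_n)$ has a positive limit for every other invariant measure $\nu$.

The polynomial $\phi_d$ acts on $[0,1]$ as a threshold: it is nonnegative, it lowers its argument by at most $1/d$, and it vanishes to second order at $0$. The average $P_n$ is close in $L^2(m_G)$ to the constant $m_G(H_{n-1})$. Applying $\phi_{4^n}$ thus squares the Haar mean, up to a factor $4^n$ and a small error, and this drives the Haar mean to $0$. On the other hand, all the steps after the $n$-th together lower an invariant integral by at most $4^{-n}/3$. For $\nu\ne m_G$ and large $n$, this is less than the contribution of $2^{-n}V_n$, which is at least about $2^{-n}D(\nu)$.

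The functions $H_n$ do not themselves converge uniformly. However, $H_n$ is uniformly close to $P_n$, which has the same invariant integrals as $H_{n-1}$. Hence the series $\sum_n(P_n-H_n)$ converges uniformly, and its integrals telescope.

Several ingredients are due to Huang, Jenkinson, Li, and Zhao. These are the use of $\abs{B_M\gamma}^2$ to detect a Fourier coefficient, the Wiener norm estimate in Lemma~\ref{lem:average}, the plan of alternating detection with a nonlinear function of a long Birkhoff average, and the splitting and relocation of frequencies in Section~\ref{s:Fourier}. The telescoping series is the usual device for lifting a Cauchy sequence from a quotient space; compare Cuneo's use of continuous functions modulo coboundaries in \cite{Cu20}.

What is new is to run the recursion on the nonnegative functions $H_n$, and to shrink their Haar means by squaring. In \cite[Sections~3 and~4]{HJLZ26} the recursion acts on the approximants themselves. It subtracts a Bernstein approximation to the positive part of a Birkhoff average, and then restores the Haar mean. To show that this correction is uniformly small, one needs an explicit coboundary, upper bounds on Birkhoff averages of every length, and four mutually recursive sequences of parameters. Here the correction $t-\phi_d(t)$ is small on the whole of $[0,1]$, and none of these steps is needed.

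\subsection{Organisation}

Section~\ref{s:separation} contains two elementary lemmas, one on $B_M$ and one on $\phi_d$. Section~\ref{s:construction} proves Theorem~\ref{thm:main}. Section~\ref{s:Fourier} converts $F$ into a uniformly convergent Fourier series and deduces Theorem~\ref{thm:classical}.

\section{Averaging and a polynomial threshold}\label{s:separation}

We first fix notation, and then estimate the two operations that make up a step of the recursion.

\begin{notation}
A \emph{character} is a continuous homomorphism from $G$ to the unit circle in $\C$, and a \emph{trigonometric polynomial} is a finite linear combination $P=\sum_\gamma a_\gamma\gamma$ of characters. We use the following standard facts (see \cite[Chapters~2 and~4]{Fo16}): $m_G$ has full support, the characters are orthonormal in $L^2(m_G)$, and the trigonometric polynomials are dense in $C(G,\C)$. Since $L^2(m_G)$ is separable, there are countably many characters. Since $G$ is nontrivial, so is some character, and then infinitely many are by Lemma~\ref{lem:average}~(i).

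The \emph{Wiener norm} of $P$ is $\wnorm P\coloneqq\sum_\gamma\abs{a_\gamma}$. Products of characters, and compositions of characters with $T$, are again characters. Hence
\[
\norm P_\infty\le\wnorm P,\qquad
\wnorm{PQ}\le\wnorm P\wnorm Q,\qquad
\wnorm{P\circ T}\le\wnorm P,\qquad
\wnorm{B_MP}\le\wnorm P.
\]
For the same reason, the real-valued trigonometric polynomials with rational coefficients form a $\Q$-algebra $\cF_\Q$ that is closed under composition with $T$. For every character $\gamma$, the function $\abs{B_M\gamma}^2=(B_M\gamma)(B_M\overline\gamma)$ belongs to $\cF_\Q$ and has Wiener norm at most $1$.
\end{notation}

Part~(i) of the next lemma is classical \cite{Hal43,Ro49}, and part~(ii) is a form of \cite[Lemma~3.1]{HJLZ26}. We prove both.

\begin{lemma}[Mean square of a Birkhoff average]\label{lem:average}
For $M\in\N$, the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
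\smallskip
\item If $\gamma$ is a nontrivial character, then the characters $\gamma\circ T^j$, $j\in\N_0$, are distinct, and $m_G\bigl(\abs{B_M\gamma}^2\bigr)=1/M$.
\smallskip
\item If $P\in\cF_\Q$, then $m_G\bigl((B_MP)^2\bigr)\le m_G(P)^2+\wnorm P^2/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\gamma\circ T^j=\gamma\circ T^k$ with $j<k$. Then $h\coloneqq\sum_{i=j}^{k-1}\gamma\circ T^i$ satisfies $h\circ T=h$ and $m_G(h)=(k-j)\,m_G(\gamma)=0$. By ergodicity $h$ vanishes almost everywhere, and hence everywhere by continuity. But $h$ equals $k-j$ at the identity of $G$, a contradiction. The formula for the mean square now follows from orthonormality.

\smallskip
(ii) Write $B_MP=m_G(P)+\sum_{\gamma\ne1}a_\gamma B_M\gamma$. The sum is orthogonal to the constants. By (i) and the triangle inequality, its $L^2(m_G)$-norm is at most $\wnorm P/\sqrt M$.
\end{proof}

\begin{lemma}[A polynomial threshold]\label{lem:threshold}
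For an integer $d\ge2$, the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\smallskip
\item If $t\in[0,1]$, then $0\le t-\phi_d(t)\le1/d$ and $0\le\phi_d(t)\le dt^2/2$.
\smallskip
\item If $P\in\cF_\Q$, then $\phi_d(P)\in\cF_\Q$ and $\wnorm{\phi_d(P)}\le(1+\wnorm P)^d/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first pair of inequalities holds because $0\le(1-t)^d\le1$. For the second, $\phi_d(0)=0$, and $\phi_d'(t)=1-(1-t)^{d-1}$ lies in $[0,dt]$ by Bernoulli's inequality.

\smallskip
(ii) Both claims follow from the expansion $\phi_d(t)=\frac1d\sum_{k=2}^d\binom dk(-t)^k$.
\end{proof}

\section{The explicit construction}\label{s:construction}

We now apply the two lemmas to the recursion \eqref{eq:recursion}. All the functions defined there belong to $\cF_\Q$, by the closure properties recorded in Section~\ref{s:separation}.

\subsection{The inductive estimates}

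By \eqref{eq:parameters} and Lemma~\ref{lem:average}~(i), for each $n\in\N$,
\begin{equation}\label{eq:basic}
M_n=M_{n-1}^{4^n},\qquad
0\le V_n\le\wnorm{V_n}\le1,\qquad
m_G(V_n)\le1/M_n.
\end{equation}

\begin{prop}[Three bounds on $H_n$]\label{p:bounds}
For each $n\in\N_0$, the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\smallskip
\item $0\le H_n\le1-2^{-n}$.
\smallskip
\item $1+\wnorm{H_n}\le M_n$.
\smallskip
\item $m_G(H_n)\le4^{-n-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
All three hold for $H_0=0$. Let $n\in\N$, and assume them for $n-1$. Since $P_n$ is a Birkhoff average of $H_{n-1}$, we have $0\le P_n\le1-2^{1-n}$ and $1+\wnorm{P_n}\le M_{n-1}$.

\smallskip
(i) By Lemma~\ref{lem:threshold}~(i) and \eqref{eq:basic}, $0\le H_n\le P_n+2^{-n}\le1-2^{-n}$.

\smallskip
(ii) By Lemma~\ref{lem:threshold}~(ii) and \eqref{eq:basic}, $1+\wnorm{H_n}\le2+4^{-n}M_{n-1}^{4^n}=2+4^{-n}M_n\le M_n$.

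\smallskip
(iii) By Lemma~\ref{lem:threshold}~(i), Lemma~\ref{lem:average}~(ii), and \eqref{eq:basic},
\begin{equation}\label{eq:squaring}
m_G(H_n)\le\frac{4^n}2\,m_G\bigl(P_n^2\bigr)+m_G(V_n)
\le\frac{4^n}2\biggl(m_G(H_{n-1})^2+\frac{\wnorm{H_{n-1}}^2+1}{M_n}\biggr).
\end{equation}
By the induction hypothesis, the first term in the bracket is at most $16^{-n-1}$, and the second is at most $M_{n-1}^2/M_n=M_{n-1}^{2-4^n}$. The latter is also at most $16^{-n-1}$, because $M_{n-1}\ge16$ and $4^n\ge n+3$. Hence $m_G(H_n)\le4^n\cdot16^{-n-1}=4^{-n-2}$.
\end{proof}

\subsection{Exposure}

It remains to sum the increments of $F_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{p:bounds}~(i), $P_n$ takes values in $[0,1]$. Since
\[
F_n-F_{n-1}=\bigl(P_n-\phi_{4^n}(P_n)\bigr)-2^{-n}V_n,
\]
Lemma~\ref{lem:threshold}~(i) and \eqref{eq:basic} give
\begin{equation}\label{eq:increment}
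-2^{-n}\le F_n-F_{n-1}\le4^{-n}.
\end{equation}
Thus $F_n$ converges uniformly to some $F\in C(G,\R)$, and
\begin{equation}\label{eq:tail}
-2^{-n}\le F-F_n\le4^{-n}/3.
\end{equation}

Let $\nu\in\cM(G,T)$. By invariance $\nu(P_n)=\nu(H_{n-1})$, so the integrals of the increments $P_n-H_n$ telescope to
\begin{equation}\label{eq:telescope}
\nu(F_n)=-\nu(H_n).
\end{equation}
Taking $\nu=m_G$ and using Proposition~\ref{p:bounds}~(i) and~(iii), we obtain $m_G(F)=0$.

Now suppose that $\nu\ne m_G$. The trigonometric polynomials are dense, so $\nu(\gamma_r)\ne0$ for some $r$, that is, $D(\nu)>0$. By the Cauchy--Schwarz inequality and invariance,
\[
\nu(V_n)\ge\sum_{r=1}^n2^{-r}\abs{\nu(B_{M_n}\gamma_r)}^2
=\sum_{r=1}^n2^{-r}\abs{\nu(\gamma_r)}^2\ge D(\nu)-2^{-n}.
\]
Moreover $H_n\ge2^{-n}V_n$, since $\phi_{4^n}(P_n)\ge0$. By \eqref{eq:tail} and \eqref{eq:telescope}, for every $n\in\N$,
\[
-\nu(F)\ge\nu(H_n)-\tfrac13\,4^{-n}\ge2^{-n}D(\nu)-\tfrac43\,4^{-n}.
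\]
As $0<D(\nu)\le1$, we may choose $n\in\N$ so that $s\coloneqq2^{-n}/D(\nu)$ lies in $[1/4,1/2]$. The right-hand side then equals $\bigl(s-\frac43s^2\bigr)D(\nu)^2$, which is at least $D(\nu)^2/6$.
\end{proof}

\begin{rem}
The same recursion reproves Jenkinson's existence theorem \cite{Je06b}. Let $\mu$ be ergodic for a continuous self-map of a compact metric space $X$. Replace $\{\gamma_r\}_{r\in\N}$ by a dense sequence in $\{u\in C(X,\R):\norm u_\infty\le1,\ \mu(u)=0\}$, and regard $M_n$ as a free parameter. By the mean ergodic theorem, the middle expression of \eqref{eq:squaring}, with $\mu$ in place of $m_G$, tends to $\frac12\,4^n\mu(H_{n-1})^2\le\frac12\,4^{-n-2}$ as $M_n\to+\infty$. Thus $M_n$ can be chosen at each step so that $\mu(H_n)\le4^{-n-2}$. Part~(i) of Proposition~\ref{p:bounds} is unaffected, part~(ii) is no longer needed, and the proof above shows that $F$ exposes $\mu$.
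\end{rem}

\section{Fourier series in a prescribed order}\label{s:Fourier}

The proof of the main theorem is complete. To deduce Theorem~\ref{thm:classical} we use the method of \cite[Section~5]{HJLZ26}, in condensed form. Each increment of $F_n$ is cut into pieces of small Wiener norm, and the pieces are moved by powers of $T$ into consecutive ranges of frequencies.

\begin{prop}[Relocation of frequencies]\label{p:Fourier}
There are rational numbers $a_1,a_2,\ldots$ such that $\sum_{r=1}^{+\infty}a_r\gamma_r$ converges uniformly to a function $\widetilde F\in C(G,\R)$ with $\nu\bigl(\widetilde F\bigr)=\nu(F)$ for all $\nu\in\cM(G,T)$. In particular, $\widetilde F$ exposes $m_G$. If the enumeration is effective, then an algorithm returns the exact value of each $a_r$.
\end{prop}

\begin{proof}
Let $\Delta_n\in\cF_\Q$ be $F_n-F_{n-1}=P_n-H_n$ with its constant term removed. Then $\norm{\Delta_n}_\infty\le2^{1-n}$ by \eqref{eq:increment}, and $\wnorm{\Delta_n}\le2M_n$ by Proposition~\ref{p:bounds}~(ii). Also $\sum_n\Delta_n=F-m_G(F)=F$. Form a sequence $g_1,g_2,\ldots$ by listing $2^nM_n$ copies of $\Delta_n/(2^nM_n)$, for $n=1,2,\ldots$ in turn. Then $\sum_ig_i=F$, and if $g_i$ comes from $\Delta_n$, then
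\begin{equation}\label{eq:pieces}
\wnorm{g_i}\le2^{1-n}
\quad\text{and}\quad
\sum_{j\ge i}\norm{g_j}_\infty\le2^{2-n}.
\end{equation}

Set $R_0\coloneqq0$. Given $R_{i-1}$, let $J_i$ be the least $J\in\N_0$ such that no $\gamma_r$ with $r\le R_{i-1}$ occurs in $g_i\circ T^J$. Such a $J$ exists: the finitely many characters $\gamma$ occurring in $g_i$ are nontrivial, so by Lemma~\ref{lem:average}~(i) each equation $\gamma\circ T^J=\gamma_r$ has at most one solution $J$. As $g_i\circ T^{J_i}\in\cF_\Q$ has zero Haar mean, there is a least integer $R_i>R_{i-1}$ for which we can write
\[
g_i\circ T^{J_i}=\sum_{R_{i-1}<r\le R_i}a_r\gamma_r .
\]
This defines $a_r\in\Q$ for every $r\in\N$. Since $R_i\ge i$, the value of $a_r$ is known after at most $r$ of these steps. For an effective enumeration, each step is a finite exact computation by Remark~\ref{rem:effective}.

By \eqref{eq:pieces}, the series $\widetilde F\coloneqq\sum_ig_i\circ T^{J_i}$ converges uniformly, and $\nu\bigl(\widetilde F\bigr)=\sum_i\nu(g_i)=\nu(F)$ for all $\nu\in\cM(G,T)$. If $R_{i-1}<R\le R_i$ and $g_i$ comes from $\Delta_n$, then
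\[
\Bigl\lVert\widetilde F-\sum_{r=1}^Ra_r\gamma_r\Bigr\rVert_\infty
\le\wnorm{g_i}+\sum_{j>i}\norm{g_j}_\infty\le6\cdot2^{-n}.
\]
Since $n\to+\infty$ as $R\to+\infty$, the partial sums converge uniformly to $\widetilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Haar measure is ergodic in (ii) by hypothesis, and in (i) and (iii) this is classical. In (i) and (ii), identify characters with their integer frequencies $k$, and enumerate the nonzero ones by increasing $\norm k_\infty$, breaking ties lexicographically. Multiplication of characters is addition of frequencies, and composition with $T$ is multiplication by $q$ or by the transpose of $L$. In (iii), take $\gamma_r\coloneqq w_r$. Multiplication of characters is then addition of binary digits modulo $2$, and $w_k\circ T=w_{2k}$. All three enumerations are therefore effective, and Proposition~\ref{p:Fourier} applies.

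This gives (iii) directly. In (i) and (ii), the sums over $0<\norm k_\infty\le R$ form a subsequence of the partial sums of $\sum_ra_r\gamma_r$, so they converge uniformly to $\widetilde F$. This gives (ii). Finally, in (i) both $\widetilde F$ and its Fourier coefficients are real. The coefficients at $k$ and $-k$ are thus equal, and the two terms combine into a rational multiple of $\cos(2\pi kx)$.
\end{proof}

\end{document}
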